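\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\RT}{RT}

\title{Critical exponents of words with few distinct palindromes\\ over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $k$ and $p$, we determine the set of critical exponents of the infinite $k$-ary words with at most $p$ distinct palindromes, the corresponding set for recurrent words, and the exponents at which there are exponentially many words. Along the way, we complete the proof of Ochem's conjecture on the growth of threshold languages, and we answer a question of Krieger and Shallit.
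\end{abstract}

\section{Introduction}\label{sec:intro}

The question of which repetitions an infinite word can avoid goes back to \citet{Thue}. A repetition is measured by its \emph{exponent}, the ratio of its length to its period. Thus \texttt{onion} has exponent $\tfrac53$ and \texttt{murmur} has exponent $2$. The \emph{critical exponent} of a word is the supremum of the exponents of its factors, and the word is \emph{$\alpha^+$-free} if this supremum is at most $\alpha$.

The least critical exponent of an infinite word over $n$ letters is the \emph{repetition threshold} $\RT(n)$. As predicted by \citet{Dejean}, its values are
\[
\RT(2)=2,\qquad \RT(3)=\tfrac74,\qquad \RT(4)=\tfrac75,\qquad \RT(n)=\tfrac n{n-1}\quad\text{for } n\ge5.
\]
The cases $n\ge4$ are due to \citet{Pansiot}, \citet{MO}, \citet{MNC}, \citet{Carpi}, \citet{CR11}, and \citet{Rao}. The $\RT(n)^+$-free words over $n$ letters are called \emph{threshold words}.

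Bounding the number of palindromes\footnote{We always count distinct palindromic factors, and the empty word is one of them.} can force a larger critical exponent. For each $p$, \citet{DMO} found the least critical exponent of an infinite ternary word with at most $p$ palindromes, as well as the exponent from which there are exponentially many such words. The binary case had been treated by \citet{DOO}. This classification leaves two questions, and each of them contains an older problem.
\begin{itemize}
\item \emph{Which numbers above the least one are critical exponents?} With no condition on palindromes, \citet{KS} asked whether every $\alpha>\RT(k)$ is the critical exponent of an infinite $k$-ary word. \citet{CR08} proved this for $k=2$ and conjectured it for all $k$, and \citet{Vaslet} proved it for $k=3$.
\item \emph{Where does exponential growth begin over larger alphabets?} \citet{DMO} point out that the least exponent is then given by Dejean's theorem. Exponential growth at that exponent amounts to the conjecture of \citet{Ochem} that there are exponentially many threshold words for every $n\ge3$. This was proved by Ochem for $n\in\{3,4\}$, by \citet{KR} for $5\le n\le10$, by \citet{TS} for odd $n$ up to $101$, and by \citet{CMR} for $n\ge27$. These papers leave the values $n=12,14,\dots,26$. A preprint of \citet{Tunev} proposes computer-assisted constructions for some even values of $n$.
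\end{itemize}
We answer both questions for all $k$ and $p$. Define $\beta=\beta(k,p)$ and $\beta^*=\beta^*(k,p)$ by Table~\ref{tab}. When $p$ is too small to appear in the table, no infinite word with at most $p$ palindromes has a finite critical exponent \citep{DOO,DMO}.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\multicolumn{10}{c}{$k=2$}\\ \hline
$p$ & 11 & 12 & 13--14 & 15--17 & 18 & 19 & 20 & 21--24 & $\ge25$\\ \hline
$\beta$ & $\frac{10}3$ & $\frac{23}7$ & $3$ & $\frac83$ & $\frac{28}{11}$ & $\frac{28}{11}$ & $\frac52$ & $\frac52$ & $\frac73$\\ \hline
$\beta^*$ & $\frac{10}3$ & $\frac{23}7$ & $3$ & $\frac83$ & $\frac{13}5$ & $\frac{28}{11}$ & $\frac{28}{11}$ & $\frac52$ & $\frac73$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|c|}
\multicolumn{7}{c}{$k=3$}\\ \hline
$p$ & 5 & 6 & 7--15 & 16 & 17 & $\ge18$\\ \hline
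$\beta$ & $\frac{10}3$ & $2$ & $2$ & $\frac{41}{22}$ & $\frac{41}{22}$ & $\frac74$\\ \hline
$\beta^*$ & $\frac{10}3$ & $\frac94$ & $2$ & $\frac{52}{27}$ & $\frac{25}{13}$ & $\frac74$\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c|c|}
\multicolumn{2}{c}{$k\ge4$}\\ \hline
$p$ & $\ge5$\\ \hline
$\beta$ & $\RT(\min(k,p-1))$\\ \hline
$\beta^*$ & $\RT(\min(k,p-1))$\\ \hline
\end{tabular}
\caption{The two thresholds for $k$-ary words with at most $p$ palindromes.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $(k,p)$ be a pair in Table~\ref{tab}, and consider the $k$-ary words with at most $p$ palindromes.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The set of critical exponents of the infinite ones is $[\beta,\infty]$.
\item The set of critical exponents of the recurrent ones is $\{\beta\}\cup[\beta^*,\infty]$. Each of these values is attained by a uniformly recurrent word.
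\item There are exponentially many $\alpha^+$-free ones if and only if $\alpha\ge\beta^*$.
\end{enumerate}
\end{theorem}

For instance, $\tfrac{19}{10}$ is the critical exponent of an infinite ternary word with $16$ palindromes, but not of a recurrent one.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:neg} collects the exponents that cannot occur. In Section~\ref{sec:exp}, we construct exponentially many threshold words for every $n\ge11$. This completes the proof of Ochem's conjecture. It also gives a short proof of Dejean's conjecture for $n\ge11$ that needs no computer. In Section~\ref{sec:inf}, we show that the critical exponent can be raised to any prescribed value without creating new short factors, which answers the question of Krieger and Shallit. In Section~\ref{sec:rec}, we show that exponential growth allows us to do the same with uniformly recurrent words. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:pal}.

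The entries of the table for $k\le3$, and the growth of threshold languages for $n\le10$, are taken from the papers cited above, where they are proved with the help of a computer. None of the new arguments uses one.

\section{Preliminaries}\label{sec:pre}

Alphabets are finite, and infinite words are right-infinite. A word $W=w_1\cdots w_\ell$ has \emph{period} $P\ge1$ if $w_i=w_{i+P}$ for $1\le i\le\ell-P$. If $P<\ell$, we call $W$ a \emph{repetition} with exponent $\ell/P$. We write $E(w)$ for the critical exponent of a word $w$, and $E(L)=\sup_{w\in L}E(w)$ for a language $L$. The \emph{distance} between two occurrences of a factor is the difference of their starting positions. Two occurrences of a factor of length $e$ at distance $P$ span a repetition with exponent $1+e/P$. So, for $n\ge5$, a word over $n$ letters is a threshold word if and only if $P\ge(n-1)e$ for every such pair of occurrences.

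The set of factors of an infinite word $\mathbf x$ is denoted by $\LL(\mathbf x)$. The word $\mathbf x$ is \emph{recurrent} if every factor occurs infinitely often, and \emph{uniformly recurrent} if every factor occurs in all sufficiently long factors. A language is \emph{factorial} if it is closed under taking factors. We use the standard fact that every infinite factorial language contains $\LL(\mathbf x)$ for some uniformly recurrent word $\mathbf x$.

If a factorial language has $C_\ell$ words of length $\ell$, then its \emph{growth rate} is $\lim C_\ell^{1/\ell}$. The language is \emph{exponential}, or has \emph{exponentially many} words, if its growth rate exceeds $1$.

A word is \emph{$N$-locally in $L$} if all its factors of length at most $N$ belong to $L$. A language is $N$-locally in $L$ if all its words are.

\begin{lemma}\label{lem:local}
If a factorial language $L$ contains at most $p$ palindromes, then every word that is $2p$-locally in $L$ has at most $p$ palindromes.
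\end{lemma}

\begin{proof}
A palindrome of length $\ell$ has at least $\lceil \ell/2\rceil+1$ palindromic factors, so the palindromes of $L$ have length at most $2p-2$. Every palindrome of length greater than $2p$ contains one of length $2p-1$ or $2p$. Hence all the palindromes of a word that is $2p$-locally in $L$ belong to $L$.
\end{proof}

\section{Negative results}\label{sec:neg}

We first state what we use about two and three letters. It is contained in Theorems 1, 3, and 7 of \citet{DOO} and in Theorems 1, 3, 5, and 8 of \citet{DMO}, together with $\RT(3)=\tfrac74$.

\begin{theorem}[\citealp{DOO,DMO}]\label{thm:known}
Let $(k,p)$ be a pair in Table~\ref{tab} with $k\le3$, and consider the $k$-ary words with at most $p$ palindromes.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The least critical exponent of an infinite one is $\beta$.
\item There are exponentially many $(\beta^*)^+$-free ones.
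\item Every recurrent one with critical exponent less than $\beta^*$ has the same factors as one of finitely many $\beta^+$-free words.
\end{enumerate}
\end{theorem}

Some cases of (c) are stated there for bi-infinite words. They apply here because a recurrent word has the same factors as some recurrent bi-infinite word.

\begin{proposition}\label{prop:neg}
Let $(k,p)$ be a pair in Table~\ref{tab}, and let $\mathbf x$ be an infinite $k$-ary word with at most $p$ palindromes. Then $E(\mathbf x)\ge\beta$. If $\mathbf x$ is recurrent, then $E(\mathbf x)\notin(\beta,\beta^*)$.
\end{proposition}

\begin{proof}
For $k\le3$, apply Theorem~\ref{thm:known}. For $k\ge4$, note that $\mathbf x$ uses at most $\min(k,p-1)$ letters, since the letters and the empty word are palindromes. So $E(\mathbf x)\ge\beta=\beta^*$.
\end{proof}

\section{Exponential cases}\label{sec:exp}

\begin{theorem}\label{thm:exp}
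Let $n\ge11$, $m=\lceil n/2\rceil$, and $q=2^{\lfloor m/2\rfloor-1}$. The language of threshold words over $n$ letters has growth rate at least
\[
(q-2)^{m/((m+1)^2(n-1))}>1 .
\]
Consequently, there are exponentially many threshold words over $n$ letters for every $n\ge3$.
\end{theorem}

The last assertion follows from the first and from the results of \citet{Ochem} and \citet{KR} for $3\le n\le10$. For large $n$, the bound is $1+\Theta(1/n)$, whereas that of \citet{CMR} is $1+\Theta(1/n^2)$.

We start from a word over $m+2$ letters, given by its binary code in the sense of \citet{Pansiot}, and we interleave its successive factors, read backwards, with $m-2$ letters that never move. As in the work of \citet{Pansiot}, \citet{MO}, and \citet{Carpi}, short repeated factors are treated separately from long ones, which force a permutation of the letters to recur. Throughout this section, $m\ge6$.

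\subsection{From a binary sequence to a threshold word}

Let $(c_t)_{t\in\mathbb Z}$ be a binary sequence satisfying the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item It contains neither \texttt{0000} nor \texttt{11111}.
\item If a factor of length $m+1$ has prefix $\texttt1^a$ and suffix $\texttt1^b$, then $a+b\le6$.
\end{enumerate}
Define $s_t\in\{0,1\}$ by $s_{-1}=0$ and $s_t\equiv s_{t-1}+c_t\pmod 2$.

We keep $m+2$ distinct letters in a queue of length $m$ and two registers, numbered $0$ and $1$. The \emph{state} at time $t$ is the ordering
\[
S_t=\bigl(z_t,z_{t-1},\dots,z_{t-m+1},R_t(0),R_t(1)\bigr)
\]
of these letters. At \emph{step} $t$, the letter in register $s_t$ joins the queue and is replaced by the oldest letter of the queue:
\[
z_t=R_{t-1}(s_t),\qquad R_t(s_t)=z_{t-m},\qquad R_t(1-s_t)=R_{t-1}(1-s_t).
\]
We fix $S_{-1}$ once and for all. Each step is invertible, so $S_t$ is defined for all $t\in\mathbb Z$. Note that $S_{t-1}$ and $z_t$ determine $s_t$.

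Let $d_t$ be the least $d\ge1$ such that $s_{t-d}=s_t$. Then $d_t=1$ if and only if $c_t=\texttt0$, and $d_t=d\ge2$ if and only if $c_{t-d+1}\cdots c_t=\texttt{10}^{d-2}\texttt1$. The letter $z_t$ entered its register at step $t-d_t$, so its previous occurrence in the sequence $z$ has index $t-m-d_t$. In particular, consecutive occurrences are at distance at least $m+1$, and
\begin{equation}\label{eq:gap}
\text{for } 1\le j\le 2m+1,\qquad z_t=z_{t-j}\iff j=m+d_t .
\end{equation}

Take new letters $y_1,\dots,y_{m-2}$, and define \emph{row} $t$ to be the word
\[
W_t=z_{t-1}\,y_1\,z_{t-2}\,y_2\cdots y_{m-2}\,z_{t-m+1}\,R_t(0)\,R_t(1).
\]
It has length $2m-1$ and contains each of the $2m$ letters except $z_t$, so it determines $S_t$. The positions of $z_{t-1},\dots,z_{t-m+1}$ are its \emph{$z$-positions}, and its last two positions form its \emph{gate}.

\begin{example}
Let $m=6$, write $i$ for $y_i$, and suppose that $S_0=(\texttt F,\texttt E,\texttt D,\texttt C,\texttt B,\texttt A,\texttt G,\texttt H)$ and $(s_1,s_2,s_3)=(0,1,1)$. Then rows $0$ to $3$ are
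\[
\texttt{E1D2C3B4AGH}\quad\texttt{F1E2D3C4BAH}\quad\texttt{G1F2E3D4CAB}\quad\texttt{H1G2F3E4DAC}.
\]
\end{example}

Fix $H\ge0$ and let $w=W_0W_1\cdots W_H$. We need one more condition.
\begin{enumerate}[label=(C\arabic*),start=3]
\item If $j,\ell\ge1$ and $S_t=S_{t+j}$ for $\ell$ consecutive integers $t\in[0,H-j]$, then $j\ge(\ell+1)(2m-1)$.
\end{enumerate}

\begin{lemma}\label{lem:aligned}
Assume {\normalfont(C1)--(C3)}. If a factor of length $e$ occurs twice in $w$ at distance $j(2m-1)$, where $j$ is a positive integer, then $e\le j$.
\end{lemma}

\begin{proof}
Say that a position is \emph{matched} if it carries the same letter as the position in the same column $j$ rows earlier. The second occurrence is an interval $U$ of $e$ matched positions.

Suppose first that $e\ge2m$. Then $U$ contains the gates of exactly $\ell\ge1$ consecutive rows, and $e\le(\ell+1)(2m-1)$. If $U$ contains the gate of row $t$, then this gate lies in a subinterval of $U$ of length $2m-1$. That subinterval consists of a suffix of $W_t$ and the complementary prefix of $W_{t+1}$, so it displays all the entries of $S_t$ but one. Hence $S_t=S_{t-j}$. Now (C3) gives $j\ge e$.

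We may therefore assume that $e\le2m-1$, and then also that $j\le2m-2$. If $j\le m$, then no $z$-position is matched, by~\eqref{eq:gap}. So $U$ is a single position or a gate. It is not a gate if $j=1$, because every step changes a register. Thus $e\le j$.

Now let $j=m+d$ with $d\ge1$, so that $j\ge7$. By~\eqref{eq:gap}, a position holding the term $z_t$ is matched if and only if $d_t=d$. If $d\le2$, this holds for at most three consecutive values of $t$, by (C1). If $d\ge3$, it never holds for two consecutive values of $t$.

If $U$ contains no whole gate, then it lies in a factor
\[
R_t(1)\,z_t\,y_1\cdots y_{m-2}\,z_{t-m+2}\,R_{t+1}(0),
\]
in which every other position is a $z$-position. So $e\le7\le j$.

Otherwise, $U$ contains the gate of some row $t$. Suppose that it has $f$ $z$-positions to the left of this gate and $f'$ to the right. They hold $z_{t-m+1},\dots,z_{t-m+f}$ and $z_t,\dots,z_{t-f'+1}$, respectively. We have $f,f'\le3$ and
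\[
e\le 2+2f+2f'.
\]
If $d\ge3$, then $f,f'\le1$ and $e\le6$. So assume that $d\le2$.

The letter $R_t(1-s_t)$ is in register $1-s_t$ at both times $t-j$ and $t$. By (C1), it leaves this register at some step $t'\in[t-j+1,t]$. It cannot return before step $t'+m$, and step $t$ uses the other register. Hence $t-j+1\le t'\le t-m-1$. This forces $d=2$ and $t'=t-m-1$, so that $s_{t-m-1}\ne s_t$. In other words, the factor $x=c_{t-m}\cdots c_t$ contains an odd number of \texttt1s.

Since $j=m+2\ge8$, we may assume that $f+f'\ge4$, and so $f,f'\ge1$. As $d=2$, the word $x$ has prefix $\texttt1^{f+1}$ and suffix $\texttt1^{f'+1}$. By (C2), we get $f+f'=4$. Thus $e\le10$, which suffices if $m\ge8$. If $m\in\{6,7\}$, then $x=\texttt1^{f+1}x'\texttt1^{f'+1}$ with $|x'|\in\{1,2\}$, and $x'$ begins and ends with \texttt0 by (C2). Then $x$ contains exactly six \texttt1s, a contradiction.
\end{proof}

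\begin{lemma}\label{lem:threshold}
Assume {\normalfont(C1)--(C3)}. Then $w$ is a threshold word over $2m$ letters, and erasing $y_2$ from $w$ gives a threshold word over $2m-1$ letters.
\end{lemma}

\begin{proof}
Consider either word, and let $n$ be the size of its alphabet. Its rows have length $\rho=n-1$. Let a factor $v$ of length $e\ge1$ occur twice at distance $P$. We must show that $P\ge e\rho$.

If $\rho$ divides $P$, this follows from Lemma~\ref{lem:aligned}, after restoring the letters $y_2$ inside both occurrences when $n$ is odd. So assume that $\rho$ does not divide $P$. Each $y_i$ always occupies the same column, so $v$ contains no $y_i$.

A letter of row $t$ either keeps its column in row $t+1$, moves to the right, or is absent from row $t+1$. So any two occurrences of a letter are at distance at least $\rho$. This settles the case $e=1$.

Let $e\ge2$. Each occurrence of $v$ either lies in one of the factors
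\[
Q_t=z_{t-m+1}\,R_t(0)\,R_t(1)\,z_t
\]
surrounding the gates or, when $n$ is odd, is the factor $z_{t-2}z_{t-3}$ of some row $t$. The two occurrences are not both of the second kind, since $\rho$ does not divide $P$. Suppose that one of them is, so that $e=2$. In rows $t-1$ and $t+1$, the letter $z_{t-3}$ is at the second and the fourth $z$-position. As $m-1\ge5$, neither position belongs to a factor $Q_{t'}$. So this letter occurs once more between its occurrences in the two copies of $v$, and $P\ge2\rho$.

Finally, suppose that the occurrences lie in $Q_t$ and $Q_{t+j}$. The letters of $Q_t$ are distinct, so $j\ge1$. We have $P=j\rho+\delta$ with $1\le|\delta|\le4-e$, and in particular $e\le3$. If $j\ge4$, then $P\ge3\rho$. So let $j\le3$, and number the places in each $Q_{t'}$ from $1$ to $4$. The letter in place $4$ of $Q_{t'}$ is absent from $Q_{t'+1},\dots,Q_{t'+m-2}$. Hence the only possible changes of place between $Q_t$ and $Q_{t+j}$ are
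\[
1\to2,\qquad 1\to3,\qquad 1\to4,\qquad 2\to4,\qquad 3\to4.
\]
The letters of $v$ are adjacent and all move by $\delta$. Thus $e=\delta=2$, and the changes are $1\to3$ and $2\to4$. They use different registers, so $j\ge2$ and $P>2\rho$.
\end{proof}

\subsection{Choice of the binary sequence}

Let $T=(m+1)^2$. We choose $c$ so that long agreements between states can only happen at distances divisible by $2T$. Define integers $\tau_i$, for $i\in\mathbb Z$, by
\[
\tau_h=h(m+2)\quad\text{for } 1\le h\le m,\qquad \tau_{i+m}=\tau_i+T .
\]
Then $\tau_0=-1$. The difference $\tau_{i+1}-\tau_i$ is $m+3$ if $m$ divides $i$, and $m+2$ otherwise. Moreover, $\tau_h\equiv h\pmod{m+1}$ for $1\le h\le m$, and
\begin{equation}\label{eq:tau}
iT/m-1\le\tau_i<iT/m\qquad\text{for all } i.
\end{equation}

Put $\kappa_i=\tau_i+m$, and call the interval $[\tau_i+1,\kappa_i]$ \emph{zone} $i$. It contains exactly one multiple of $m+1$, which splits the rest of the zone into a left part and a right part. If $i\equiv h\pmod m$ with $1\le h\le m$, then these parts have lengths $m-h$ and $h-1$. We say that $c$ is \emph{admissible} if it is obtained as follows.
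\begin{itemize}
\item Between consecutive zones, write the \emph{separator} \texttt{11} or \texttt{101}, according to the number of positions available.
\item In each zone, write \texttt0 at the multiple of $m+1$.
\item Start each left part of odd length, and end each right part of odd length, with a \emph{filler}. The filler is \texttt1 for a left part of length $1$, and \texttt0 in all other cases.
\item Cut the remainder of each part into \emph{dominoes} of two positions, and write either \texttt{01} or \texttt{10} in each domino.
\end{itemize}
Only the contents of the dominoes are free. Each zone has at least $\lceil(m-3)/2\rceil=\lfloor m/2\rfloor-1$ dominoes, so it can be filled in at least $q\ge4$ ways. The middle position of a separator \texttt{101} is congruent to $m+1$ modulo $T$. Hence $c_t=\texttt0$ at every multiple $t$ of $m+1$.

\begin{lemma}\label{lem:adm}
An admissible sequence satisfies {\normalfont(C1)} and {\normalfont(C2)}. Moreover, $s_{t+T}\ne s_t$ whenever $t$ is not the first position of a domino.
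\end{lemma}

\begin{proof}
A zone contains neither \texttt{0000} nor \texttt{111}, and it neither begins nor ends with \texttt{11}. This gives (C1). It also shows that every occurrence of \texttt{111} contains a separator \texttt{11}, and hence some position $\tau_i$. A factor violating (C2) would have $a,b\ge3$, since $a,b\le4$. It would then contain two of the positions $\tau_i$, which is impossible for a factor of length $m+1$.

If $t$ is not the first position of a domino, then the interval $[t+1,t+T]$ cuts no domino. It contains $2m$ letters \texttt1 from separators, one from a filler, and one from each of its dominoes. The number of these dominoes is
\[
\sum_{h=1}^m\Bigl(\Bigl\lfloor\frac{m-h}2\Bigr\rfloor+\Bigl\lfloor\frac{h-1}2\Bigr\rfloor\Bigr)=2\sum_{h=0}^{m-1}\Bigl\lfloor\frac h2\Bigr\rfloor .
\]
So the total number of \texttt1s is odd.
\end{proof}

Let $K_i=S_{\kappa_i}$ be the state at the end of zone $i$. For $i\ge0$, it depends only on the fillings of zones $0,\dots,i$. We say that a filling of zones $0,\dots,N-1$ is \emph{good} if, for every $r\ge1$, no block of $r$ consecutive terms of $K_0,\dots,K_{N-1}$ occurs twice at distance $2rm$.

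\begin{lemma}\label{lem:good}
If $c$ is admissible and its filling of zones $0,\dots,N-1$ is good, then {\normalfont(C3)} holds with $H=\kappa_{N-1}$.
\end{lemma}

\begin{proof}
We follow two letters. We have $d_t=1$ at every multiple $t$ of $m+1$, so the letter $\lambda=z_0$ occurs in $z$ exactly at these multiples. The separators give $m+d_{\tau_{i+1}}=\tau_{i+1}-\tau_i$, so the letter $\mu=z_{\tau_0}$ occurs in $z$ exactly at the indices $\tau_i$.

Let $I\subseteq[0,H-j]$ be an interval of $\ell$ integers $t$ such that $S_t=S_{t+j}$. The place of $\lambda$ in $S_t$ determines $t$ modulo $m+1$. So $m+1$ divides $j$.

\medskip\noindent
\textbf{Case 1: $T$ does not divide $j$.}
If $\mu$ were in the queue at some time in $I$, then $j=\tau_{i'}-\tau_i$ for some $i$ and $i'$. Since $m+1$ divides $j$, we would get $i'\equiv i\pmod m$, and $T$ would divide $j$. So $\mu$ is in a register at all the times in $I$ and in $I+j$.

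The times at which $\mu$ is in a register form the intervals $[\kappa_i,\tau_{i+1}-1]$. These have two elements, except for one interval in each period $T$, which has three. Hence $\ell\le2$. Modulo $T$, these times are
\[
h(m+2)-1\quad(1\le h\le m)\qquad\text{and}\qquad h(m+2)-2\quad(1\le h\le m+1).
\]
The only pairs of them that are congruent modulo $m+1$ are $h(m+2)-1$ and $(h+1)(m+2)-2$. Thus $j\equiv\pm(m+1)\pmod T$. If $j=m+1$, then~\eqref{eq:gap} gives $m$ consecutive \texttt0s in $c$, contrary to (C1). Therefore
\[
j\ge T-(m+1)=m(m+1)\ge3(2m-1)\ge(\ell+1)(2m-1).
\]

\noindent
\textbf{Case 2: $j$ is an odd multiple of $T$.}
If $t-1$ and $t$ both belong to $I$, then $s_t=s_{t+j}$. By Lemma~\ref{lem:adm}, $t$ is then the first position of a domino. No two such positions are consecutive, so $\ell\le2$, while $j\ge T\ge3(2m-1)$.

\medskip\noindent
\textbf{Case 3: $j=2rT$ with $r\ge1$.}
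For all $i$, we have $\kappa_i+j=\kappa_{i+2rm}$, and $s_{\kappa_i}=s_{\kappa_i+j}$ by Lemma~\ref{lem:adm}. So if $I$ ends at some $\kappa_i-1$, we can add $\kappa_i$ to $I$. We may thus assume that $I$ does not end at such a time. Since the filling is good, $I$ contains at most $r-1$ of the times $\kappa_i$. Hence $I\subseteq[\kappa_i+1,\kappa_{i+r}-2]$ for some $i$. By~\eqref{eq:tau},
\[
\ell+1\le\kappa_{i+r}-\kappa_i-1<rT/m,
\]
and so $(\ell+1)(2m-1)<2rT=j$.
\end{proof}

\subsection{Counting the good fillings}

We conclude with an inductive count of the kind used by \citet{KR} and \citet{Rosenfeld}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Select exactly $q$ fillings for each zone, and let $a_N$ be the number of good fillings of zones $0,\dots,N-1$ that use only these, with $a_0=1$. The state $K_i$ displays $z_t$ for every $t$ in zone $i$. So, once zones $0,\dots,i-1$ are filled, $K_i$ determines the filling of zone $i$.

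We show by induction that $a_{N+1}\ge(q-2)a_N$, and hence that $a_{N+1}\ge2a_N$. There are $qa_N$ ways to extend a good filling of $N$ zones by one zone. If such an extension is not good, then for some $r\ge1$ the states $K_{N-r+1},\dots,K_N$ repeat those that are $2rm$ places earlier. The extension is then determined by $r$ and by the filling of its first $N+1-r$ zones, which is good. By induction, $a_{N+1-r}\le2^{1-r}a_N$. Therefore
\[
a_{N+1}\ge qa_N-\sum_{r\ge1}2^{1-r}a_N=(q-2)a_N .
\]

Extend each good filling of $N$ zones arbitrarily to an admissible sequence. By Lemmas~\ref{lem:threshold}, \ref{lem:adm}, and~\ref{lem:good}, we obtain a threshold word over $n$ letters of length $(\kappa_{N-1}+1)(n-1)$. This word determines $K_0,\dots,K_{N-1}$, and hence the filling. So there are at least $(q-2)^N$ threshold words of that length. Since $\kappa_{N-1}\sim NT/m$, the bound follows.
\end{proof}

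\section{Critical exponents of infinite words}\label{sec:inf}

\citet{CR08} adjust the exponent of a long repetition at the start of a binary word by deleting letters from the left. Their proof uses the Thue--Morse morphism. We show that uniform recurrence is enough to make this idea work.

\begin{theorem}\label{thm:inf}
Let $L$ be an infinite factorial language, let $E(L)<\alpha\le\infty$, and let $N\ge1$. Then some infinite word with critical exponent $\alpha$ is $N$-locally in $L$.
\end{theorem}

\begin{proof}
Fix a uniformly recurrent word $\mathbf x$ with $\LL(\mathbf x)\subseteq L$. Let $\mathbf x'$ be a suffix of $\mathbf x$ and let $V$ be a prefix of $\mathbf x'$. By recurrence, $RV$ is a prefix of $\mathbf x'$ for some nonempty word $R$. Then $V$ is a prefix of $R^iV$ for all $i$, so that
\begin{equation}\label{eq:pump}
\text{the words $R^i\mathbf x'$ and $R^\omega$ begin with $V$ and are $|V|$-locally in $\LL(\mathbf x)$.}
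\end{equation}
The word $R^\omega$ settles the case $\alpha=\infty$, so let $\alpha$ be finite.

Let $\mathcal C$ be the set of infinite words that are $N$-locally in $L$, have critical exponent less than $\alpha$, and have the form $u\mathbf x'$ with $u$ finite and $\mathbf x'$ a suffix of $\mathbf x$. It contains $\mathbf x$. We claim that for all $\mathbf y\in\mathcal C$, $M_0\ge1$, and $\epsilon>0$, some $\mathbf y'\in\mathcal C$ has the same first $M_0$ letters as $\mathbf y$ and satisfies $E(\mathbf y')>\alpha-\epsilon$.

Write $\mathbf y=u\mathbf x'$, and fix $\alpha'$ with $\max(E(\mathbf y),\alpha-\epsilon)<\alpha'<\alpha$. Note that $E(\mathbf x)=E(\mathbf x')\le E(\mathbf y)$. Choose $M\ge\max(N,M_0)$ such that
\[
\alpha'(1-|u|/M)>E(\mathbf x).
\]
Let $v$ be the prefix of $\mathbf x'$ of length $M$, and let $G$ be such that every factor of $\mathbf x$ of length $G$ contains $v$. Choose $M'\ge G$ such that
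\[
\alpha'\bigl(1-(|u|+G)/M'\bigr)>\alpha-\epsilon .
\]
Apply~\eqref{eq:pump} with $|V|=M'$, and put $\mathbf x_0=R^{\lceil\alpha\rceil}\mathbf x'$. Let $\mathbf x_0,\mathbf x_1,\dots,\mathbf x_h=\mathbf x'$ be the successive suffixes of $\mathbf x_0$ that begin with $v$, up to $\mathbf x'$. Each one is obtained from the previous one by deleting at most $G$ letters. Every $u\mathbf x_i$ begins with $uv$ and is $N$-locally in $L$. Since $E(u\mathbf x_0)\ge\alpha>E(u\mathbf x_h)$, there is an index $i$ such that
\[
E(u\mathbf x_i)\ge\alpha>E(u\mathbf x_{i+1}).
\]
We take $\mathbf y'=u\mathbf x_{i+1}$, which belongs to $\mathcal C$.

Let $W$ be a repetition in $u\mathbf x_i$ with exponent greater than $\alpha'$. It does not lie in the prefix $uv$ of $\mathbf y$. So either it lies in $\mathbf x_i$, or $|W|>M$. In both cases, the part of $W$ that lies in $\mathbf x_i$ has exponent greater than $E(\mathbf x)$. This part is not a factor of $\mathbf x$, so $|W|>M'$. By deleting at most $|u|+G$ letters from the start of $W$, we get a factor of $\mathbf x_{i+1}$ with exponent greater than $\alpha-\epsilon$. This proves the claim.

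The claim yields words $\mathbf y_1,\mathbf y_2,\ldots\in\mathcal C$ and increasing integers $M_i$ such that $\mathbf y_i$ and $\mathbf y_{i+1}$ have a common prefix of length $M_i$ with critical exponent greater than $\alpha-1/i$. Their limit is $N$-locally in $L$ and has critical exponent $\alpha$.
\end{proof}

Taking for $L$ the language of threshold words, we see that every $\alpha\ge\RT(k)$ is the critical exponent of an infinite $k$-ary word. This answers the question of \citet{KS}.

\section{Critical exponents of recurrent words}\label{sec:rec}

By Proposition~\ref{prop:neg}, the word in Theorem~\ref{thm:inf} cannot always be chosen recurrent. It can when $L$ is exponential.

\begin{theorem}\label{thm:rec}
Let $L$ be an exponential factorial language, let $E(L)<\alpha\le\infty$, and let $N\ge1$. Then some uniformly recurrent word with critical exponent $\alpha$ is $N$-locally in $L$.
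\end{theorem}

We first find words of $L$ that can be concatenated as if they were distinct letters. We need three classical facts, for which we refer to \citet{Petersen} and \citet{Walters}. Let $X$ be a closed shift-invariant set of infinite words whose factors form an exponential language, and let $[v]$ be the set of words of $X$ with prefix $v$.
\begin{itemize}
\item By the variational principle, $X$ carries an ergodic shift-invariant probability measure $\nu$ with entropy $h>0$.
\item By the Shannon--McMillan--Breiman theorem, $-\frac1b\log\nu[x_0\cdots x_{b-1}]$ tends to $h$ for $\nu$-almost every word $x_0x_1\cdots$.
\item By the ergodic theorem, every finite word $v$ has frequency $\nu[v]$ in $\nu$-almost every word.
\end{itemize}

\begin{lemma}\label{lem:blocks}
Let $L$ be an exponential factorial language, let $0<\theta<1$, and let $D\ge2$ and $N\ge1$. There is a word $u$ with $|u|\ge N$ such that, for every sufficiently large integer $\Lambda$, there are words $B_1,\dots,B_D$ with the following properties.
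\begin{enumerate}[label=\normalfont(\alph*)]
\item Each $B_i$ begins with $u$, and satisfies $B_iu\in L$ and $\Lambda\le|B_i|\le(1+\theta)\Lambda$.
\item Let $i\ne j$, and let $uxv$ be a prefix of $B_j$ with $|v|\ge\theta|uxv|$. Then the suffix $v$ of $B_iuxv$ has no earlier occurrence in this word at distance at most $2|uxv|/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of infinite words $\mathbf x$ with $\LL(\mathbf x)\subseteq L$, and let $C_\ell$ be the number of their factors of length $\ell$. By compactness, there is an $\ell'$ such that every word of length $\ell$ that extends by $\ell'$ letters to the right in $L$ is one of these factors. So, for fixed $\ell$, the language $L$ has $O(C_\ell^{\,r})$ words of length $r\ell+\ell'$. It follows that $C_\ell^{1/\ell}$ is at least the growth rate of $L$, and we can take $\nu$ and $h$ as above.

Put $\delta=h\theta/4$. For an integer $M\ge N$, let $G$ be the set of words $x_0x_1\cdots\in X$ such that
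\[
\exp(-(h+\delta)b)\le\nu[x_0\cdots x_{b-1}]\le\exp(-(h-\delta)b)\qquad\text{for all } b\ge M.
\]
Fix $M$ so large that $\nu(G)>\frac12$ and
\begin{equation}\label{eq:union}
D^2\sum_{b>M}\frac{4b^2}\theta\exp(-h\theta b/2)<\frac12 .
\end{equation}
Some word $u$ of length $M$ satisfies $\nu(G\cap[u])>\nu[u]/2$. Choose $\mathbf x^1,\dots,\mathbf x^D$ independently, according to $\nu$ conditioned on $G\cap[u]$. Let $B_i$ be the shortest prefix of $\mathbf x^i$ that has length at least $\Lambda$ and is followed by $u$. Almost surely, $u$ has positive frequency in $\mathbf x^i$, and so $|B_i|/\Lambda\to1$ as $\Lambda\to\infty$. Hence, for large $\Lambda$, property (a) holds with probability greater than $\frac12$.

Now fix $i\ne j$ and condition on $\mathbf x^i$. Fix integers $a$, $b$, and $P$ with
\[
M\le a<b,\qquad b-a\ge\theta b,\qquad 1\le P\le2b/\theta.
\]
Consider the event that the letters of $\mathbf x^j$ in positions $a,\dots,b-1$ are equal to the letters $P$ places earlier in $B_i\mathbf x^j$. On this event, the first $a$ letters of $\mathbf x^j$ determine its first $b$ letters. So, for each word $y$ of length $a$ with prefix $u$, the set of words of $G\cap[y]$ that realize the event is either empty or of measure at most
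\[
\exp(-(h-\delta)b)\le\nu[y]\exp\bigl((h+\delta)a-(h-\delta)b\bigr)\le\nu[y]\exp(-h\theta b/2).
\]
Summing over $y$ and dividing by $\nu(G\cap[u])$, we find that the event has probability at most $2\exp(-h\theta b/2)$. For each $b$, there are at most $2b^2/\theta$ pairs $(a,P)$. By~\eqref{eq:union}, property (b) fails with probability less than $\frac12$. Thus some choice satisfies both (a) and (b).
\end{proof}

\begin{lemma}\label{lem:step}
Let $L$ be an exponential factorial language, let $E(L)<\alpha_1<\alpha_2<\infty$, and let $N\ge1$. There is an exponential factorial language $L'$, which is $N$-locally in $L$, such that $E(L')<\alpha_2$ and every sufficiently long word of $L'$ has critical exponent greater than $\alpha_1$.
\end{lemma}

\begin{proof}
Choose integers $a>d\ge2$ with $\alpha_1<a/d<\alpha_2$, and then $n\ge11$ with $1+a/(n-1)\le a/d$. Consider an alphabet of $n$ letters containing \texttt0. Take new letters $b_1,\dots,b_d$, and let $Y$ be the prefix of length $a$ of $(b_1\cdots b_d)^\omega$. Let $\varphi$ be the morphism that maps \texttt0 to $Y$ and fixes the other $n-1$ letters. Let $F$ be the set of images under $\varphi$ of the threshold words over $n$ letters. Adjacent letters in a word of $F$ are distinct. Every sufficiently long threshold word contains \texttt0, so every sufficiently long factor of a word of $F$ contains $Y$.

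We check that $E(F)\le a/d$. Let a factor of length $e$ occur twice at distance $P$ in a word of $F$. If it contains a letter fixed by $\varphi$, then the occurrences come from two occurrences of a factor of length at least $e/a$, at distance at most $P$, in a threshold word. So $e/P\le a/(n-1)$. The same bound holds if the occurrences lie in different copies of $Y$, since then $e\le a$ and $P\ge n-1$. If they lie in the same copy of $Y$, then $P\ge d$ and $P+e\le a$. In all cases, $1+e/P\le a/d$.

Put $\gamma=1-1/\alpha_1$, and choose $\theta>0$ so small that
\[
10\theta<\gamma,\qquad E(L)<(1-\theta)\alpha_1,\qquad \alpha_1<\frac a{(1+\theta)d},\qquad 1+(1+7\theta)\Bigl(\frac ad-1\Bigr)<\alpha_2 .
\]
Rename the letters of $F$ as $1,\dots,D$, and apply Lemma~\ref{lem:blocks} with $\Lambda\ge|u|/\theta$. We claim that
\begin{equation}\label{eq:once}
\text{a word of length at least $3\theta\Lambda$ has at most one occurrence in total in $B_1,\dots,B_D$.}
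\end{equation}
Otherwise, such a word occurs twice in some $B_iB_j$ with $i\ne j$, the second time inside $B_j$. Deleting its first $|u|$ letters leaves a word $v$ with $|v|\ge2\theta\Lambda\ge\theta|B_j|$. The distance between the occurrences is at most $4\Lambda\le2|v|/\theta$, contrary to Lemma~\ref{lem:blocks}(b).

Let $f$ be the morphism $i\mapsto B_i$, and let $L'$ be the set of factors of the words of $f(F)$. By~\eqref{eq:once}, $f$ is injective. So is $\varphi$, and hence $L'$ is exponential by Theorem~\ref{thm:exp}. Every word of $L'$ of length at most $N$ lies in some $B_iu$, so $L'$ is $N$-locally in $L$. Every sufficiently long word of $L'$ contains $f(Y)$, which has exponent at least $a/((1+\theta)d)>\alpha_1$.

It remains to bound $E(L')$. Let $w\in F$, and let $W$ be a repetition in $f(w)$ with period $P$ and exponent greater than $\alpha_1$. Put $e=|W|-P$, so that $e>\gamma|W|$. We refer to the images of the letters of $w$ as \emph{blocks}.

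Suppose that $e<10\theta\Lambda$. Then $|W|<\Lambda$, so $W$ meets at most two blocks. Since $W\notin L$, we can write $W=sux$, where $s$ is a suffix of $B_i$, $ux$ is a prefix of $B_j$, and $i\ne j$. As $su\in L$, we have $|su|\le E(L)P<(1-\theta)|W|$, that is, $|x|>\theta|W|$. Let $v$ be the suffix of $W$ of length $\min(e,|x|)$. Then $|v|\ge\theta|W|\ge\theta|ux|$, and $v$ has an earlier occurrence at distance $P<|W|\le|ux|/\theta$. This contradicts Lemma~\ref{lem:blocks}(b).

So $e\ge10\theta\Lambda$. Let $J$ be the interval formed by the first $e$ positions of $W$, so that $J$ and $J+P$ carry the same word. Call a block \emph{large} if it meets $J$ in at least $3\theta\Lambda$ positions, and \emph{aligned} if the translation by $P$ maps it onto a block with the same index. The large blocks are consecutive.

The first $\lceil10\theta\Lambda\rceil\le\Lambda$ positions of $J$ are cut by at most one boundary between blocks, and so are their translates. These boundaries define at most three pieces, one of which has length at least $3\theta\Lambda$. By~\eqref{eq:once}, the large block containing this piece is aligned. Next, a large block adjacent to an aligned block shares a prefix or a suffix of length at least $3\theta\Lambda$ with the corresponding neighbour of the translated block. By~\eqref{eq:once}, it is aligned too. So all the large blocks are aligned.

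Let $e'\ge1$ be the number of large blocks. We have shown that a factor of length $e'$ occurs twice in $w$ at some distance $P'\le P/\Lambda$. Moreover, $e\le e'(1+\theta)\Lambda+6\theta\Lambda\le(1+7\theta)e'\Lambda$. Hence
\[
\frac{|W|}P=1+\frac eP\le1+(1+7\theta)\frac{e'}{P'}\le1+(1+7\theta)\Bigl(\frac ad-1\Bigr).
\]
By the choice of $\theta$, we conclude that $E(L')<\alpha_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Choose real numbers $E(L)<\alpha_1<\alpha_2<\cdots$ tending to $\alpha$. Put $L_0=L$ and $N_0=N$. For $i\ge1$, Lemma~\ref{lem:step} gives an exponential factorial language $L_i$ and an integer $N_i>N_{i-1}$ such that $L_i$ is $N_{i-1}$-locally in $L_{i-1}$, $E(L_i)<\alpha_{i+1}$, and every word of $L_i$ of length $N_i$ has critical exponent greater than $\alpha_i$.

The words that belong to infinitely many $L_i$ form an infinite factorial language. Let $\mathbf x$ be a uniformly recurrent word whose factors all belong to it. Then $E(\mathbf x)\le\alpha$. Moreover, $\mathbf x$ is $N_i$-locally in $L_i$ for every $i\ge0$. So it is $N$-locally in $L$, and $E(\mathbf x)>\alpha_i$ for every $i\ge1$.
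\end{proof}

\section{Words with few palindromes}\label{sec:pal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a $k$-ary word \emph{valid} if it has at most $p$ palindromes. We first show that some valid infinite word has critical exponent $\beta$, and that there are exponentially many valid $(\beta^*)^+$-free words. For $k\le3$, this is part of Theorem~\ref{thm:known}. For $k\ge4$, let $n=\min(k,p-1)\ge4$. Since $\RT(n)<\frac32$, a threshold word over $n$ letters contains no palindrome of length $2$ or $3$. So it has at most $n+1\le p$ palindromes, and both assertions follow from Theorem~\ref{thm:exp}.

Let us prove (a). Let $\mathbf x$ be a valid infinite word with $E(\mathbf x)=\beta$. By Theorem~\ref{thm:inf} with $L=\LL(\mathbf x)$ and $N=2p$, and by Lemma~\ref{lem:local}, every $\alpha>\beta$ is the critical exponent of a valid infinite word. Proposition~\ref{prop:neg} excludes the numbers below $\beta$.

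For (b) and (c), we use the following observation.
\begin{itemize}
\item[$(*)$] If there are exponentially many valid $\alpha^+$-free words, then every element of $(\alpha,\infty]$ is the critical exponent of a valid uniformly recurrent word.
\end{itemize}
Indeed, the palindromes of a valid word have length at most $2p-2$, so there are only finitely many possibilities for the set $\Pi$ of these palindromes. For one such set $\Pi$, the factorial language of the $\alpha^+$-free words whose palindromes all belong to $\Pi$ is exponential. We apply Theorem~\ref{thm:rec} to this language with $N=2p$, and then Lemma~\ref{lem:local}.

Let us prove (c). We have seen that the growth is exponential when $\alpha\ge\beta^*$. If it were exponential for some $\alpha<\beta^*$, then $(*)$ would contradict Proposition~\ref{prop:neg}.

Let us prove (b). Proposition~\ref{prop:neg} excludes the numbers outside $\{\beta\}\cup[\beta^*,\infty]$, and $(*)$ provides those in $(\beta^*,\infty]$. Any uniformly recurrent word whose factors belong to $\LL(\mathbf x)$ has critical exponent $\beta$. It remains to attain $\beta^*$ for the five pairs with $\beta<\beta^*$.

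For $(k,p)=(2,20)$, we use the equality $\beta^*(2,20)=\beta(2,18)$. For each of the other four pairs, Theorem~3 of \citet{DOO} or Theorem~3 of \citet{DMO} is proved by exhibiting a uniform morphism. It maps every binary $\frac73^+$-free word (if $k=2$), or every ternary $\frac74^+$-free word (if $k=3$), to a valid $(\beta^*)^+$-free word. We apply it to a uniformly recurrent word of this kind, and obtain a uniformly recurrent image. It then suffices to find a repetition with exponent $\beta^*$ in the image of \texttt0.
\begin{itemize}
\item For $(2,18)$, the image of \texttt0 under the $72$-uniform morphism contains $(\texttt{1001011001})^{13/5}$.
\item For $(3,6)$, the image of \texttt0 under the $25$-uniform morphism contains $(\texttt{1200})^{9/4}$.
\item For $(3,17)$, the image of \texttt0 under the $121$-uniform morphism contains $(\texttt{1201020120210})^{25/13}$.
\item For $(3,16)$, the image of \texttt0 under the $609$-uniform morphism contains $v^{52/27}$, where $v$ is the following word of length $81$:
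\begin{align*}
&\texttt{2012101201020120212010201210120212012101}\\
&\texttt{20102012101202120102012021201210120212010}.
\end{align*}
This repetition starts at the $31$st letter after the prefix called $p$ in that paper.\qedhere
\end{itemize}
\end{proof}

\end{document}
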